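\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}
\newcommand{\BR}{\mathcal B}
\newcommand{\GeV}{\mathrm{~GeV}}
\newcommand{\sla}[1]{\slash\hskip-6pt #1}

\begin{document}

\title{Upper limits on the $\Delta S=2$ decays of the $B_c$ meson
from $B$ decay and meson mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Branching ratios of up to $10^{-4}$ have been estimated for $B_c$ decays
induced by $b\to ss\bar d$ in supersymmetry with $\mathcal R$-parity
violation. Rescaling to the present limit on $B^-\to K^-K^-\pi^+$ lowers the
leading modes to $(3$--$4)\times10^{-7}$. Within factorization we derive an
inequality between $B_c$ and $B$ rates which holds for arbitrary coefficients
of the dimension-six operators and arbitrary $K\pi$ form factors. It gives
$\BR(B_c^-\to D_s^-K^-\pi^+)<5\times10^{-9}$ in the $K\pi$ resonance region.
We also obtain in closed form the kaon mixing which the left-right decay
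operators induce at one loop. Barring cancellations in mixing,
$\mathcal R$-parity violation allows about $3\times10^{-7}$ for the sum of all
$\Delta S=2$ modes, and two orders of magnitude less if the relevant
CP-violating phase is large. Operators with a left-handed $b$ quark allow at
most about $10^{-8}$ for this sum.
\end{abstract}

\maketitle

\section{Introduction}

Decays which the Standard Model (SM) all but forbids are simple probes of new
physics, since a signal can be recognized without a precise SM prediction.
Huitu, L\"u, Singer and Zhang~\cite{Huitu} pointed out that $b\to ss\bar d$
is of this kind, its SM branching ratio being at most of order $10^{-11}$.
They also noted that sneutrino exchange mediates it at tree level in
supersymmetry with $\mathcal R$-parity violation (RPV). Pirjol and
Zupan~\cite{PZ} later identified the general mechanism: a mediator with an
approximately conserved charge can induce the decay without inducing meson
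mixing at tree level.

Fajfer, Kamenik and Singer~\cite{FKS} applied these ideas to eleven exclusive
decays of the $B_c$ meson (see also Ref.~\cite{thesis}). They used
factorization and fixed the RPV couplings from the limit
$\BR(B^-\to K^-K^-\pi^+)<2.4\times10^{-6}$. Their largest values were
$6\times10^{-5}$ for $B_c^-\to D_s^-K^-\pi^+$ and $9\times10^{-5}$ for
$B_c^-\to D_s^{*-}K^-\pi^+$. The LHCb collaboration has since
reached~\cite{LHCb}
\begin{equation}
\BR_{KK\pi}\equiv\BR(B^-\to K^-K^-\pi^+)<1.1\times10^{-8}
\qquad(90\%\ \mathrm{CL}),
\label{lhcb}
\end{equation}
with an efficiency which varies by less than $9\%$ over the Dalitz plot.
Rescaling turns the two estimates into $3\times10^{-7}$ and $4\times10^{-7}$.
We take these rescaled values as the benchmark to be improved.

Rescaling leaves three gaps. The result depends on a particular operator and
on a model of the $K\pi$ form factor. It does not limit the total
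$\Delta S=2$ width. Finally, Eq.~(\ref{lhcb}) constrains only the sum of the
two RPV coupling products, whereas $B_c^-\to D_s^{*-}K^-\pi^+$ depends on
their difference.

Meson mixing at one loop supplies the missing constraint, and much is known
about it. Slepton--$W$ box diagrams were studied by Bhattacharyya and
Raychaudhuri~\cite{BRay} and by Kundu and Saha~\cite{KS}. The latter bounded
one of the two products, $\lambda'_{n32}\lambda'^*_{n21}$, by about
$3\times10^{-6}$ for $100\GeV$ sleptons. Domingo et al.~\cite{Domingo} gave a
full one-loop treatment of mixing in RPV. In the SM effective field theory the
general one-loop matching is known~\cite{DS}, and mixing bounds on individual
coefficients have been compiled~\cite{SV,Atlas}. The role of the rotation to
the physical down-quark basis was stressed in Refs.~\cite{Coy,AK}. We
therefore do not claim the existence of mixing bounds as new. We give a short
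derivation of the two coefficients that we need, including their
non-logarithmic terms, and apply them to $B_c$ decay.

Our first result is that, in the quasi-two-body factorization approximation,
\begin{equation}
\BR(B_c^-\to D_s^-K^-\pi^+;\ m_{K\pi}<1.7\GeV)<5\times10^{-9}
\label{main1}
\end{equation}
for any combination of dimension-six operators and any $K\pi$ form factors.
For amplitudes of the scalar type used for RPV in Ref.~\cite{FKS} we also
obtain a limit on the whole Dalitz plot, with the interference of the
identical kaons treated exactly. Our second result concerns the sum
$\BR_{\rm tot}$ of all $B_c$ branching ratios induced by $b\to ss\bar d$. In
RPV, barring cancellations in kaon mixing,
\begin{equation}
\BR_{\rm tot}\lesssim\min\left\{3\times10^{-7},\
4\times10^{-10}+\frac{2\times10^{-9}}{\sin^2\tilde\phi_4}\right\},
\label{main2}
\end{equation}
where $\tilde\phi_4$ is a phase defined below. We know of no earlier limits of
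these kinds for the $B_c$.

Section II contains the effective Hamiltonian and the constraints from mixing.
The decay rates and the inequalities between them are derived in Section III.
Section IV collects the limits and states their range of validity.

\section{Framework}

\subsection{Effective Hamiltonian}

We assume that the new particles have masses $\Lambda$ well above the weak
scale. The gauge-invariant operators of dimension six~\cite{Warsaw} then give
\begin{equation}
\mathcal H=\sum_{i=1,4,5}\left(C_iQ_i+\tilde C_i\tilde Q_i\right)
+\mathrm{h.c.},
\label{H}
\end{equation}
where, in the notation of Ref.~\cite{PZ},
\begin{equation}
Q_1=(\bar s_L\gamma_\mu b_L)(\bar s_L\gamma^\mu d_L),\quad
Q_4=(\bar s_Rb_L)(\bar s_Ld_R),\quad
Q_5=(\bar s_R^\alpha b_L^\beta)(\bar s_L^\beta d_R^\alpha).
\end{equation}
The $\tilde Q_i$ follow by $L\leftrightarrow R$. Thus the $Q_i$ contain $b_L$
and the $\tilde Q_i$ contain $b_R$. The remaining operators of Ref.~\cite{PZ},
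such as $(\bar s_Rb_L)(\bar s_Rd_L)$, carry hypercharge and first arise at
dimension eight. Sneutrino exchange gives~\cite{Huitu,FKS}
\begin{equation}
C_4=-f_{\rm QCD}\sum_n
\frac{\lambda'_{n32}\lambda'^*_{n21}}{m_{\tilde\nu_n}^2},\qquad
\tilde C_4=-f_{\rm QCD}\sum_n
\frac{\lambda'_{n12}\lambda'^*_{n23}}{m_{\tilde\nu_n}^2},
\end{equation}
where $f_{\rm QCD}$ is the leading-order QCD evolution factor. The other
coefficients vanish at this order.

We quote all coefficients at $\mu=3\GeV$, where we use $m_b=4.5\GeV$,
$m_s=84.5$~MeV and $m_d=4.2$~MeV. Meson masses, lifetimes, mixing data and CKM
elements are taken from Ref.~\cite{PDG}.

\subsection{Induced kaon mixing}

We work in the $\overline{\rm MS}$ scheme at $\mu=\Lambda$, in the basis where
the down-quark mass matrix $M$ is diagonal at that scale. The doublets are
$q_i=(\sum_aV^*_{ai}u_{aL},\,d_{iL})$. After a Fierz transformation, the
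gauge-invariant form of $Q_{4,5}$ and $\tilde Q_{4,5}$ is
$(\bar q\gamma^\mu Tq)J_\mu$. Here $T$ is a flavor matrix, and $J_\mu$ is a
right-handed current which may carry color but is an electroweak singlet.
For $Q_{4,5}$ only $T_{23}$ is nonzero and $J$ is an $\bar sd$ current. For
$\tilde Q_{4,5}$ only $T_{21}$ is nonzero and $J$ is an $\bar sb$ current.

Right-handed down quarks couple to charged bosons only through small Yukawa
couplings, so $J_\mu$ acts as an external source. With
$P_{ij}=V^*_{ti}V_{tj}$, integrating out the top quark and the $W$ gives
\begin{eqnarray}
\mathcal L&=&\bar d_L\,i\sla\partial\,(1+ZP)d_L
-\left[\bar d_L(1+XP)Md_R+\mathrm{h.c.}\right]\nonumber\\
&&-\bar d_L\gamma^\mu\left[T+Y(PT+TP)\right]d_L\,J_\mu .
\label{Leff}
\end{eqnarray}
We have omitted flavor-universal terms and corrections of order
$m_b^2/m_W^2$. We have also omitted a term $PTP$, whose contribution to kaon
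mixing is suppressed by a further factor $|V_{ts}|^2$.

To compute $X$, $Y$ and $Z$ in the $R_\xi$ gauge, define
\begin{equation}
\kappa=\frac{y_t^2}{16\pi^2},\qquad L=\ln\frac{\Lambda^2}{m_t^2},\qquad
x=\frac{m_t^2}{m_W^2}=\frac{2y_t^2}{g^2},\qquad x_\xi=\frac x\xi ,
\end{equation}
and the subtracted integral
\begin{equation}
I(a,b)=\int\frac{d^Dk}{i(2\pi)^D}\frac{16\pi^2}{(k^2-a)(k^2-b)}
=1-\frac{a\ln(a/\Lambda^2)-b\ln(b/\Lambda^2)}{a-b}.
\end{equation}
The mass term comes from the charged Goldstone loop with a chirality flip on
the top line. The couplings are $-\bar u_LVY_dd_RG^+$ and
$y_t\bar d_{iL}V^*_{ti}t_RG^-$, and $m_tY_d=y_tM$. Hence
\begin{equation}
X=\kappa\,I(m_t^2,\xi m_W^2)
=\kappa\left[L+1-\frac{\ln x_\xi}{x_\xi-1}\right].
\label{X}
\end{equation}
The vertex term comes from $W$ exchange across the up-quark part of the
operator. One internal quark is a top and the other is massless, so there is
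no Goldstone diagram. CKM unitarity subtracts the diagram with two massless
quarks, which leaves the convergent expression
\begin{eqnarray}
Y&=&\frac{g^2}{2}\int\frac{d^4k}{i(2\pi)^4}
\left[\frac1{k^2-m_t^2}-\frac1{k^2}\right]\frac1{k^2-m_W^2}
\left[1-\frac{(1-\xi)k^2}{k^2-\xi m_W^2}\right]\nonumber\\
&=&\frac{\kappa}{x_\xi}\left[I(m_t^2,\xi m_W^2)-I(0,\xi m_W^2)\right]
=-\kappa\,\frac{\ln x_\xi}{x_\xi-1}.
\label{Y}
\end{eqnarray}
The kinetic term receives Goldstone and $W$ contributions. At $\xi=1$, with
$\Delta=um_W^2+(1-u)m_t^2$, they are the two terms of
\begin{eqnarray}
Z&=&\kappa\int_0^1du\,u\left[\ln\frac{\Lambda^2}{\Delta}
+\frac2x\ln\frac{um_W^2}{\Delta}\right]\nonumber\\
&=&\kappa\left[\frac L2+\frac{3(x+1)}{4(x-1)}
+\frac{(1-4x)\ln x}{2(x-1)^2}\right].
\end{eqnarray}

The rescaling $d_L\to(1-ZP/2)d_L$ restores the kinetic term. It replaces $Y$
by $Y-Z/2$ and turns the mass matrix into $(1+rP)M$, where
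\begin{equation}
r=X-\frac Z2=\kappa\left[\frac{3L}{4}+\frac{5x-11}{8(x-1)}
+\frac{3\ln x}{4(x-1)^2}\right].
\label{r}
\end{equation}
To first order in $r$, the left-handed and right-handed mass eigenstates
diagonalize $M^2+r(PM^2+M^2P)$ and $M^2+2rMPM$, respectively. For
$m_d\ll m_b$ the $b$ fields therefore contain the physical $d$ quark as
\begin{equation}
b_L\supset-rP_{31}\,d_L,\qquad
b_R\supset-2r\,\frac{m_d}{m_b}P_{31}\,d_R .
\end{equation}

Let $Q_{4,5}^K$ be the kaon-mixing operators obtained from $Q_{4,5}$ by
$b\to d$. The same replacement in $\tilde Q_{4,5}$ gives the same operators.
Their coefficients are
\begin{equation}
C_i^K=C_i^{K,0}+\theta\,C_i+\tilde\theta\,\tilde C_i,\qquad i=4,5,
\label{CK}
\end{equation}
where $C_i^{K,0}$ is the part generated directly at the scale $\Lambda$. The
factor multiplying $P_{31}$ in $\theta$ is $Y-Z/2-r=Y-X$, so that
\begin{equation}
\theta=-\frac{y_t^2}{16\pi^2}V_{tb}^*V_{td}
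\left(\ln\frac{\Lambda^2}{m_t^2}+1\right),\qquad
\tilde\theta=-2r\,\frac{m_d}{m_b}V_{tb}^*V_{td}.
\label{theta}
\end{equation}
The decay and mixing operators have the same QCD anomalous dimensions, because
QCD is flavor blind and neither set has penguin contractions. Hence
Eq.~(\ref{CK}) also holds at $\mu=3\GeV$.

Gauge independence provides a check. The parameter $\xi$ cancels between
Eqs.~(\ref{X}) and (\ref{Y}), and so drops out of $\theta$. In $Z$, let $p$ be
the external momentum and $l$ the top momentum. The pole at $\xi m_W^2$ has
the numerator $y_t^2\,\sla l$ in the Goldstone loop and
$-y_t^2(\,\sla l-2\,\sla p)$ in the $W$ loop. Their sum contributes
$2\kappa I(m_t^2,\xi m_W^2)=2X$ to $Z$, so $r$ is also independent of $\xi$.

In the supersymmetric Higgs sector the charged Higgs loop adds
$-\kappa I(m_t^2,m_{H^\pm}^2)$ to $X$. This replaces $L+1$ in $\theta$ by
$h\ln h/(h-1)$, with $h=m_{H^\pm}^2/m_t^2$, so the logarithm is cut off at a
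physical mass. We count superpartner loops as part of $C_i^{K,0}$.

\subsection{Limits from mixing}

We take $\Lambda=1$~TeV, $m_t=163\GeV$, $|V_{tb}V_{td}|=8.6\times10^{-3}$ and
$y_t^2=0.72$. The last is the smallest value of $y_t^2$ between $m_t$ and
$\Lambda$. Then
\begin{equation}
|\theta|=1.8\times10^{-4},\qquad|\tilde\theta|=2.3\times10^{-7},
\end{equation}
and both grow with $\Lambda$. Since $C_i^{K,0}$ is a free parameter, limits
follow only under the customary assumption that no single contribution to a
mixing amplitude exceeds the size allowed by the data. We relax this
assumption in Section IV.

The kaon matrix elements are
\begin{equation}
\langle Q^K_{4,5}\rangle=\left\{\frac{B_4}{2},\frac{B_5}{6}\right\}
\frac{m_K^4f_K^2}{(m_s+m_d)^2}=\{0.085,\ 0.022\}\GeV^4 ,
\end{equation}
for $f_K=0.156\GeV$, $B_4=0.90$ and $B_5=0.69$~\cite{RBC}. Each term
contributes $2|M_{12}|=|C_i^K|\langle Q_i^K\rangle/m_K$. We allow this to be
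as large as the measured $\Delta m_K=3.48\times10^{-15}\GeV$, which
corresponds to $|C_4^K|=2.0\times10^{-14}\GeV^{-2}$ or
$|C_5^K|=8.0\times10^{-14}\GeV^{-2}$. For any phases it follows that
\begin{equation}
|C_4|<1.1\times10^{-10}\GeV^{-2},\qquad|C_5|<4.4\times10^{-10}\GeV^{-2}.
\label{C45}
\end{equation}

We further allow a shift
$|\delta\epsilon_K|=0.94\,|\mathrm{Im}\,M_{12}|/(\sqrt2\Delta m_K)$
\cite{BGI} of up to $10^{-3}$, nearly half the measured value. The imaginary
parts of the $C_i^K$ are then limited to $3.0\times10^{-3}$ times the values
above. With $\tilde\phi_i=\arg(V_{tb}^*V_{td}\tilde C_i)$ in the standard CKM
convention,
\begin{equation}
|\tilde C_4\sin\tilde\phi_4|<2.6\times10^{-10}\GeV^{-2},\qquad
|\tilde C_5\sin\tilde\phi_5|<1.0\times10^{-9}\GeV^{-2}.
\label{Ct45}
\end{equation}
The first of these constrains the product $\lambda'_{n12}\lambda'^*_{n23}$,
which does not appear among the kaon bounds of Ref.~\cite{KS}.

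For $Q_1$ we use $D^0$--$\bar D^0$ mixing, as in Ref.~\cite{SV}. Either
$SU(2)$ completion of $Q_1$ contains $(\bar u_L\gamma_\mu c_L)^2$ at tree
level, with coefficient
\begin{equation}
C^D=V_{us}^2V_{cb}^*V_{cd}^*\,C_1
+\left(V_{cs}^2V_{ub}^*V_{ud}^*\,C_1\right)^* .
\end{equation}
The two CKM factors have moduli $0.48\times10^{-3}$ and $3.4\times10^{-3}$,
so $|C^D|\ge2.9\times10^{-3}|C_1|$ for any phase. The matrix element is
$0.080\GeV^4$~\cite{FNAL}. Requiring
$2|M_{12}|<0.005\,\Gamma_{D^0}=8.0\times10^{-15}\GeV$ gives
\begin{equation}
|C_1|<6.4\times10^{-11}\GeV^{-2}.
\label{C1}
\end{equation}

\section{Amplitudes}

\subsection{Inclusive decay}

At leading order in the heavy quark expansion~\cite{BB}, the $\Delta S=2$
width of the $B_c$ equals that of a free $b$ quark. No factorization of
exclusive amplitudes is involved. There is no charm field in Eq.~(\ref{H}),
so the spectator gives neither weak annihilation nor Pauli interference.

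For massless final quarks, the classes $Q_1$, $Q_{4,5}$, $\tilde Q_{4,5}$ and
$\tilde Q_1$ produce different helicities and do not interfere. For $Q_{4,5}$
the spin average is $2(p_b\cdot p_{s_R})(p_{s_L}\cdot p_{\bar d})$, which
yields the width $m_b^5/(6144\pi^3)$. The color average multiplies this by
$3|C_4|^2+3|C_5|^2+2\,\mathrm{Re}\,C_4C_5^*$. For $Q_1$ the spin factor is
four times larger, the two color flows add to give $8$, and the identical
quarks give $1/2$. Therefore (compare Refs.~\cite{Huitu,FKK})
\begin{equation}
\BR_{\rm tot}=\frac{\tau_{B_c}m_b^5}{6144\pi^3}
\left[16|C_1|^2+3|C_4|^2+3|C_5|^2+2\,\mathrm{Re}\,C_4C_5^*
+(C\to\tilde C)\right].
\label{tot}
\end{equation}
In this formula we use the pole mass $m_b=4.8\GeV$. With
$\tau_{B_c}=0.510$~ps the prefactor is $1.04\times10^{10}\GeV^4$.

\subsection{Three-body decays}

Consider $H\to H'K^-\pi^+$, with the $K^-\pi^+$ pair of momentum $q$ created
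by the $\bar sd$ fields. Keeping both contractions of the $s$ fields,
factorization gives
\begin{eqnarray}
\mathcal M&=&\tfrac12\langle K\pi|\bar sd|0\rangle
\langle H'|\bar s(a_SP_L+\tilde a_SP_R)b|H\rangle\nonumber\\
&&+\tfrac12\langle K\pi|\bar s\gamma_\mu d|0\rangle
\langle H'|\bar s\gamma^\mu(a_VP_L+\tilde a_VP_R)b|H\rangle ,
\label{fact}
\end{eqnarray}
where
\begin{equation}
a_S=C_4+\tfrac13C_5,\qquad a_V=\tfrac43C_1-\tfrac16C_4-\tfrac12C_5,
\end{equation}
and likewise for $\tilde a_{S,V}$. With $s=q^2$ we write
\begin{equation}
\langle K\pi|\bar sd|0\rangle=G(s),\qquad
\langle K\pi|\bar s\gamma^\mu d|0\rangle
=(m_s-m_d)G(s)\frac{q^\mu}{s}+F(s)k^\mu ,
\end{equation}
where $k$ is the part of $p_K-p_\pi$ orthogonal to $q$.

Let $H$ and $H'$ be pseudoscalars with the usual transition form factors
$f_0^H$ and $f_+^H$. Let $z$ be the cosine of the $K\pi$ helicity angle, and
introduce the K\"all\'en functions $\lambda_H=\lambda(m_H^2,m_{H'}^2,s)$ and
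$\lambda_{K\pi}=\lambda(s,m_K^2,m_\pi^2)$. Equation (\ref{fact}) becomes
\begin{equation}
\mathcal A_H(s,z)=(m_H^2-m_{H'}^2)f_0^H(s)\,\sigma_0(s)
+\lambda_H^{1/2}f_+^H(s)\,\sigma_1(s)\,z ,
\label{A}
\end{equation}
with
\begin{equation}
\sigma_0=\frac{G\,(a_S^++\eta\,a_V^+)}{4(m_b-m_s)},\qquad
\sigma_1=\frac{F\,\lambda_{K\pi}^{1/2}\,a_V^+}{4s},\qquad
\eta=\frac{(m_b-m_s)(m_s-m_d)}{s},
\end{equation}
and $a^+=a+\tilde a$. All dependence on the Wilson coefficients and on $K\pi$
dynamics resides in $\sigma_0$ and $\sigma_1$. These two functions are the
same for $B\to K$ and for $B_c\to D_s$. The rate which corresponds to
Eq.~(\ref{A}) is
\begin{equation}
\frac{d\BR_H}{ds}=
\frac{\tau_H\lambda_H^{1/2}\lambda_{K\pi}^{1/2}}{256\pi^3m_H^3\,s}\,
\frac12\int_{-1}^1dz\,|\mathcal A_H|^2 ,
\label{rate}
\end{equation}
a sum of an $S$-wave and a $P$-wave term. For $H=B$ we denote by $\BR_S$ and
$\BR_P$ the integrals of these terms over $s<s_0=(1.7\GeV)^2$. This window
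contains the $K^*(892)$ and the $K_0^*(1430)$, the two resonances used in
Ref.~\cite{FKS}.

\subsubsection{$B^-\to K^-K^-\pi^+$ decay}

That only the sums $C_i+\tilde C_i$ appear in this decay is exact in QCD. The
four mesons are pseudoscalars and have only three independent momenta, so the
parity-odd part of $\mathcal H$ has no matrix element.

Because the kaons are identical, the amplitude is the sum of Eq.~(\ref{A}) and
a crossed term. In the latter, $s$ is exchanged with the squared mass $t$ of
the other $K^-\pi^+$ pair. The two terms may interfere destructively, so a
lower bound on the rate requires an argument. At fixed $s$ the variable $t$ is
linear in $z$ and runs between
\begin{equation}
t_\pm=m_K^2+m_\pi^2+\frac{(m_B^2-m_K^2-s)(s+m_\pi^2-m_K^2)
\pm\lambda_B^{1/2}\lambda_{K\pi}^{1/2}}{2s}.
\label{tpm}
\end{equation}
Some values are listed in Table~\ref{dalitz}.

\begin{table}
\caption{\label{dalitz}Boundary of the $B^-\to K^-K^-\pi^+$ Dalitz plot from
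Eq.~(\ref{tpm}), in GeV$^2$.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$s$&0.45&0.6&0.8&1.0&2.0&2.89&13.5&18.5\\ \hline
$t_-$&3.3&1.81&1.22&0.96&0.56&0.47&0.52&0.79\\
$t_+$&10.9&15.6&18.6&20.2&22.7&22.9&13.9&8.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

We keep only the region $s<s_0<t$ and its mirror image, which together cancel
the symmetry factor $1/2$. In this region the crossed term involves the $K\pi$
form factors above the resonances, typically at $t$ of order $m_b^2$, and we
neglect it. This is the usual quasi-two-body approximation~\cite{KMV}. We
assume nothing about the interference in the corner $s,t<s_0$, where the
resonance bands cross.

The cut $t>s_0$ removes a fraction
$\delta=\max\{0,(s_0-t_-)/(t_+-t_-)\}$ at one end of the range of $z$. By
Eq.~(\ref{tpm}), $\delta$ rises from zero near threshold to $0.100$ at
$s=1\GeV^2$ and $0.108$ at $s=s_0$. Removing the larger fraction $\delta=0.11$
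for every $s$ can only lower the rate. For any complex $u$ and $v$,
\begin{equation}
\frac12\int_{-1}^{1-2\delta}\!dz\,|u+\sqrt3\,vz|^2=(1-\delta)
\left[|u|^2-2\sqrt3\,\delta\,\mathrm{Re}\,uv^*
+(1-2\delta+4\delta^2)|v|^2\right].
\end{equation}
We integrate over $s$ and apply the Cauchy--Schwarz inequality to the middle
term. The result is
\begin{equation}
\BR_{KK\pi}\ \ge\ 0.89\,\BR_S-0.34\sqrt{\BR_S\BR_P}+0.73\,\BR_P
\ \ge\ 0.62\,(\BR_S+\BR_P).
\label{lower}
\end{equation}
The last step uses the smaller eigenvalue of the quadratic form. Both
inequalities hold for arbitrary functions $\sigma_0$ and $\sigma_1$.

If $\sigma_1=0$, as in the RPV and two-Higgs amplitudes of Ref.~\cite{FKS},
the crossed term can be kept exactly. The amplitude is then $g(s)+g(t)$ for
some function $g$. Let $\mathcal D$ be the Dalitz plot and
$\ell(s)=t_+-t_-$. In units of GeV$^2$, divide the range of $s$ accessible in
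$B_c\to D_sK\pi$ into
\begin{equation}
E_1=[1,\,13.5],\qquad E_2=[0.40,\,1)\cup(13.5,\,18.55].
\end{equation}
Equation (\ref{tpm}) shows three things. The square $E_1\times E_1$ lies in
$\mathcal D$. Everywhere $\ell\le22.5$. For $s\in E_2$, at least $60\%$ of
the interval $[t_-,t_+]$ lies in $E_1$, the worst case being $s\to1$.

On the square,
\begin{equation}
\frac12\iint_{E_1\times E_1}|g(s)+g(t)|^2
=12.5\int_{E_1}|g|^2+\Big|\int_{E_1}g\,\Big|^2 .
\end{equation}
On $(E_2\times E_1)\cap\mathcal D$ and its mirror image we use
$|g(s)+g(t)|^2\ge\frac12|g(s)|^2-|g(t)|^2$. The length of $E_2$ is less than
$5.7$. Adding the contributions and discarding the rest of $\mathcal D$,
\begin{equation}
\frac12\iint_{\mathcal D}|g(s)+g(t)|^2
\ge(12.5-5.7)\int_{E_1}|g|^2+0.30\int_{E_2}\ell\,|g|^2
\ge0.30\int_{E_1\cup E_2}\ell\,|g|^2 .
\end{equation}
In terms of Eq.~(\ref{rate}) this reads
\begin{equation}
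\BR_{KK\pi}\ge0.30\int_{E_1\cup E_2}ds\,\frac{d\BR_B}{ds}
\qquad(\sigma_1=0,\ \sigma_0\ \text{arbitrary}).
\label{lowerS}
\end{equation}

To limit the coefficients themselves we need the size of $G$ and $F$. For this
purpose only, we saturate them with the $K_0^*(1430)$ and the $K^*(892)$:
\begin{eqnarray}
\BR_S&=&w_S\frac{\tau_B\lambda_B^{1/2}}{16\pi m_B^3}
\left[\frac{(m_B^2-m_K^2)f_0^B\,m_{K_0^*}^2f_{K_0^*}}
{4(m_b-m_s)(m_s-m_d)}\right]^2|a_S^++\eta a_V^+|^2,\label{BS}\\
\BR_P&=&w_P\frac{\tau_B\lambda_B^{3/2}}{16\pi m_B^3}
\left[\frac{f_+^Bf_{K^*}}{4}\right]^2|a_V^+|^2 .
\end{eqnarray}
Each expression is evaluated at its resonance mass. The inputs are
$m_{K_0^*}^2f_{K_0^*}=0.0842\GeV^3$~\cite{Maltman},
$f_{K^*}=0.204\GeV$~\cite{BSZ} and $f_0^B\simeq f_+^B\simeq0.35$~\cite{BK}.
The weights $w_S=\frac23\times0.93\times0.80$ and $w_P=\frac23\times0.95$
combine the $K^-\pi^+$ branching fraction with the part of the Breit--Wigner
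line inside the window. We obtain
\begin{equation}
\BR_S=1.4\times10^9\GeV^4\,|a_S^++0.17a_V^+|^2,\qquad
\BR_P=1.3\times10^9\GeV^4\,|a_V^+|^2 .
\label{BSP}
\end{equation}
In RPV, $a_S^+=-6a_V^+=C_4+\tilde C_4$. The first inequality in
Eq.~(\ref{lower}) then gives
$\BR_{KK\pi}\ge1.13\times10^9\GeV^4\,|C_4+\tilde C_4|^2$, and so
\begin{equation}
|C_4+\tilde C_4|<3.1\times10^{-9}\GeV^{-2}.
\label{sum}
\end{equation}

\subsubsection{$B_c^-\to D_s^-K^-\pi^+$ decay}

There are no identical particles here, and Eq.~(\ref{rate}) is the physical
spectrum. (The SM cascade through a real $D^0\to K^-\pi^+$ lies outside the
window and is excluded throughout.) In each partial wave the unknown function
cancels in the ratio of the $B_c$ and $B$ spectra:
\begin{eqnarray}
R_S(s)&=&\frac{\tau_{B_c}m_B^3}{\tau_Bm_{B_c}^3}
\left(\frac{\lambda_{B_c}}{\lambda_B}\right)^{1/2}
\left(\frac{m_{B_c}^2-m_{D_s}^2}{m_B^2-m_K^2}\right)^2
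\left(\frac{f_0^{B_c}}{f_0^B}\right)^2,\\
R_P(s)&=&\frac{\tau_{B_c}m_B^3}{\tau_Bm_{B_c}^3}
\left(\frac{\lambda_{B_c}}{\lambda_B}\right)^{3/2}
\left(\frac{f_+^{B_c}}{f_+^B}\right)^2 .
\end{eqnarray}
The common prefactor is $0.186$, and the ratio of mass differences is $1.285$.
The ratio $(\lambda_{B_c}/\lambda_B)^{1/2}$ has its maximum, $1.297$, near
$s=6\GeV^2$. If $\rho$ bounds both form factor ratios in the window, then
$R_{S,P}\le0.41\rho^2$. Combining this with Eq.~(\ref{lower}),
\begin{equation}
\BR(B_c^-\to D_s^-K^-\pi^+;\ s<s_0)\le0.41\rho^2(\BR_S+\BR_P)
\le0.67\,\rho^2\,\BR_{KK\pi}.
\label{ineq}
\end{equation}
Lattice QCD gives $f_{0,+}^{B_c}(0)\simeq0.22(2)$~\cite{BcDs} and
$f_{0,+}^B(0)\simeq0.33(1)$~\cite{BK}. The ratio is $0.66(6)$ and varies
slowly across the window. We adopt $\rho=0.8$, and Eq.~(\ref{main1}) follows.
Neither Eq.~(\ref{BSP}) nor any mixing constraint has been used.

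For $\sigma_1=0$, Eq.~(\ref{lowerS}) gives in the same way a limit on the
whole Dalitz plot,
\begin{equation}
\BR(B_c^-\to D_s^-K^-\pi^+)\le1.4\,\rho_0^2\,\BR_{KK\pi}
\lesssim2.2\times10^{-8}\left(\frac{\rho_0}{1.2}\right)^2 .
\label{whole}
\end{equation}
Here $\rho_0$ bounds $f_0^{B_c}/f_0^B$ over the full range. The lattice ratio
rises to about $1.1$ at the endpoint~\cite{BcDs,BK}.

\subsubsection{$B_c^-\to D_s^{*-}K^-\pi^+$ decay}

We treat this mode in RPV and, like Ref.~\cite{FKS}, consider the $K\pi$ pair
in an $S$ wave. The $P$ wave enters only through the color-suppressed
coefficients $a_V=-C_4/6$ and $\tilde a_V=-\tilde C_4/6$. The $S$ wave selects
the $\gamma_5$ part of Eq.~(\ref{fact}), and
$|\langle D_s^*|\bar s\gamma_5b|B_c\rangle|=\lambda_*^{1/2}A_0/(m_b+m_s)$
with $\lambda_*=\lambda(m_{B_c}^2,m_{D_s^*}^2,s)$. The coupling is
$(\tilde a_S-a_S)-\eta(\tilde a_V-a_V)$, up to a correction of order $m_s/m_b$
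in $\eta$. The analogue of Eq.~(\ref{BS}) is
\begin{eqnarray}
\BR&=&w_S\frac{\tau_{B_c}\lambda_*^{3/2}}{16\pi m_{B_c}^3}
\left[\frac{A_0\,m_{K_0^*}^2f_{K_0^*}(1+\eta/6)}
{4(m_b+m_s)(m_s-m_d)}\right]^2|\tilde C_4-C_4|^2\nonumber\\
&=&9\times10^8\GeV^4\left(\frac{A_0}{0.5}\right)^2|\tilde C_4-C_4|^2 .
\label{star}
\end{eqnarray}
The sum-rule form factors~\cite{Kiselev} used in Ref.~\cite{FKS} give
$A_0(m_{K_0^*}^2)\simeq0.5$, and we keep this value.

\section{Results and Discussion}

In RPV, Eq.~(\ref{sum}) limits the sum of the two coefficients and
Eq.~(\ref{C45}) limits $C_4$. The triangle inequality gives
\begin{equation}
|\tilde C_4|\lesssim3.2\times10^{-9}\GeV^{-2},\qquad
|\tilde C_4-C_4|\lesssim3.3\times10^{-9}\GeV^{-2},
\end{equation}
for any phases and any number of contributing sneutrinos. By
Eq.~(\ref{tot}),
\begin{equation}
\BR_{\rm tot}=3.1\times10^{10}\GeV^4\left(|C_4|^2+|\tilde C_4|^2\right),
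\label{totRPV}
\end{equation}
which yields the first entry in Eq.~(\ref{main2}). The second entry follows
from Eqs.~(\ref{C45}) and (\ref{Ct45}). The exclusive limits follow from
Eqs.~(\ref{BSP}), (\ref{ineq}) and (\ref{star}), and are collected in
Table~\ref{rpv}.

\begin{table}
\caption{\label{rpv}Upper limits on $B_c^-$ branching ratios in RPV. The
second numerical column rescales Ref.~\cite{FKS} to Eq.~(\ref{lhcb}). Our
exclusive entries refer to $m_{K\pi}<1.7\GeV$ (and to the $S$ wave for
$D_s^*$), while those of Ref.~\cite{FKS} cover the whole Dalitz plot. The sum
runs over nine modes for Ref.~\cite{FKS} and over all modes in our columns.
Entries in the last column are to be divided by $\sin^2\tilde\phi_4$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Mode&Ref.~\cite{FKS}&Rescaled&Any $C_4,\tilde C_4$&$C_4$ only&
$\tilde C_4$ only, $\epsilon_K$\\ \hline
$D_s^-K^-\pi^+$&$6\times10^{-5}$&$3\times10^{-7}$&$3.5\times10^{-9}$&
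$5\times10^{-12}$&$2\times10^{-11}$\\
$D_s^{*-}K^-\pi^+$&$9\times10^{-5}$&$4\times10^{-7}$&$1\times10^{-8}$&
$1\times10^{-11}$&$6\times10^{-11}$\\
Sum&$2\times10^{-4}$&$1\times10^{-6}$&$3\times10^{-7}$&
$4\times10^{-10}$&$2\times10^{-9}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The two exclusive limits lie about $80$ and $40$ times below the rescaled
values. For the same type of amplitude and the same kinematic range as in
Ref.~\cite{FKS}, Eq.~(\ref{whole}) gains more than an order of magnitude
while leaving the $K\pi$ form factor arbitrary. In the $D_s$ mode a factor of
about four is due to the lattice form factor, which is half the sum-rule
value. We have not traced the remaining difference in the numerical evaluation
of Ref.~\cite{FKS}. The limit on the sum covers every channel, including those
with three charmed mesons, for which no form factor model is now needed.

The first entry in Eq.~(\ref{main2}) cannot be lowered substantially with the
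data used here. Take $C_4=0$, $\tilde\phi_4=0$ and $|\tilde C_4|$ near the
limit (\ref{sum}). This point leaves $\epsilon_K$ unchanged and shifts
$\Delta m_K$ by $4\%$. By Eq.~(\ref{Leff}) it induces a $B_s$ mixing
coefficient of modulus
$|(Y-Z/2+r)P_{13}\tilde C_4|\simeq2\times10^{-13}\GeV^{-2}$, which changes
$\Delta m_{B_s}$ by less than one per cent.

The same limit depends only weakly on the absence of cancellations in
Eq.~(\ref{CK}). If $\theta C_4$ may exceed the allowed mixing amplitude by a
factor $N$, the limit on $C_4$ is multiplied by $N$. For $N=10$,
Eqs.~(\ref{sum}) and (\ref{totRPV}) give
$\BR_{\rm tot}\lesssim6\times10^{-7}$. To reach $10^{-4}$ one needs
$N\gtrsim300$, together with a second cancellation, $\tilde C_4\simeq-C_4$.

One may instead impose the vanishing of tree-level mixing in the physical
quark basis rather than at the scale $\Lambda$. This amounts to choosing
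$C_i^{K,0}$ so as to cancel the terms proportional to $r$. Then
$\theta=(Y-Z/2)P_{31}$ is about three times smaller, and the first entry in
Eq.~(\ref{main2}) becomes $4\times10^{-7}$. The phase-dependent entry is lost
in that case, since $\tilde\theta$ vanishes.

\begin{table}
\caption{\label{ops}Limits for one operator at a time. The coefficients are
in GeV$^{-2}$ at $\mu=3\GeV$. The decay limits follow from
Eqs.~(\ref{lower}) and (\ref{BSP}). The last column holds for any phase.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Operator&From $B^-\to K^-K^-\pi^+$&From mixing&$\BR_{\rm tot}$\\ \hline
$Q_1$&$2.6\times10^{-9}$&$6.4\times10^{-11}$&$7\times10^{-10}$\\
$Q_4$&$3.1\times10^{-9}$&$1.1\times10^{-10}$&$4\times10^{-10}$\\
$Q_5$&$6.5\times10^{-9}$&$4.4\times10^{-10}$&$6\times10^{-9}$\\
$\tilde Q_1$&$2.6\times10^{-9}$&--&$1\times10^{-6}$\\
$\tilde Q_4$&$3.1\times10^{-9}$&$2.6\times10^{-10}/|\sin\tilde\phi_4|$&
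$3\times10^{-7}$\\
$\tilde Q_5$&$6.5\times10^{-9}$&$1.0\times10^{-9}/|\sin\tilde\phi_5|$&
$1\times10^{-6}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{ops} extends the inclusive limit to each operator in
Eq.~(\ref{H}). If the three operators with $b_L$ act together with the most
favorable phases, Eqs.~(\ref{C45}), (\ref{C1}) and (\ref{tot}) give
$\BR_{\rm tot}\lesssim8\times10^{-9}$. A larger rate would point to a
right-handed $b$ quark. We have not bounded the total for an arbitrary mixture
of the three operators with $b_R$, because $\tilde a_S$ and $\tilde a_V$ both
vanish for $\tilde C_1=-\tilde C_4=\tilde C_5/3$. Equation (\ref{ineq}) covers
such mixtures, to the accuracy of factorization.

The results differ in their assumptions. Equations (\ref{ineq}) and
(\ref{whole}) rest on factorization, as does Ref.~\cite{FKS}, and
Eq.~(\ref{ineq}) also uses the quasi-two-body approximation. Their only
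hadronic inputs are ratios of lattice form factors. The limits on
$\BR_{\rm tot}$ which come from mixing do not use factorization. Those which
come from Eq.~(\ref{lhcb}) use it for the $B$ decay, together with the
resonance saturation (\ref{BSP}). The tables are evaluated at leading order in
QCD with central inputs, and we expect them to be accurate to about a factor
of two.

At the LHC the $B_c^-$ is produced at less than about one per cent of the rate
of the $B^-$~\cite{fc}. Equation (\ref{ineq}) then implies that
$B^-\to K^-K^-\pi^+$ decays outnumber $B_c^-\to D_s^-K^-\pi^+$ decays in the
resonance region by a factor of at least two hundred, for any dimension-six
interaction. If this $B_c$ decay is induced by heavy new physics, the effect
should therefore appear first in the $B$ decay.

\end{document}
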